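\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Spectral sets with no rational spectrum]{Finite spectral sets need not have a rational spectrum in 2 and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finite set $F\subset\Z^2$ such that $l^2(F)$ has an orthogonal basis of exponentials, but no such basis with rational frequencies. The same holds for the corresponding union of unit squares in $\R^2$. Thus the one-dimensional rationality theorem of Fu and Song fails, even in its weakest form, in every higher dimension. The set $F$ does not tile, so it is a counterexample to Fuglede's conjecture whose spectrality cannot be detected in any finite quotient of $\Z^2$.
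\end{abstract}

\maketitle

\section{Introduction}

Write $e(t):=e^{2\pi i t}$ and $\Z_n:=\Z/n\Z$. Let $G$ be a finitely generated abelian group. For a finite set $A\subset G$ and a character $\xi$ of $G$, put $\hat A(\xi):=\sum_{a\in A}e(\xi\cdot a)$. A set $\Lambda$ of characters is a \emph{spectrum} of $A$ if it restricts to an orthogonal basis of $l^2(A)$. Equivalently, $\#\Lambda=\#A$ and $\hat A(\xi-\xi')=0$ for all distinct $\xi,\xi'\in\Lambda$. A set with a spectrum is called \emph{spectral}. A spectrum is \emph{rational} if its elements have finite order, which for $G=\Z^d$ means $\Lambda\subset\Q^d/\Z^d$. Likewise, a spectrum of $\Omega\subset\R^d$ is the frequency set of an orthogonal basis of exponentials for $L^2(\Omega)$, and it is rational if it lies in $\Q^d$.

\begin{problem}\label{prob}
Does every finite spectral subset of $\Z^d$ have a rational spectrum?
\end{problem}

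A rational spectrum with denominator $n$ is a spectrum in $\Z_n^d$, so the problem asks whether spectrality can always be certified in a finite group. Its counterpart for tilings asks whether every tile of $\Z^d$ has a periodic tiling. That is true for $d\le2$ \cite{newman,bhatt} and false for large $d$ \cite{GT}.

For $d=1$ the rationality question goes back to {\L}aba \cite{laba}; see \cite{survey} for a survey. It was the missing step in the reduction, by Dutkay and Lai \cite{DL}, of Fuglede's conjecture \cite{fuglede} on the line to cyclic groups. Fu and Song \cite{FS} recently settled it in a strong form: every spectrum of a finite subset of $\Z$ which contains $0$ is rational. Another proof is in \cite{LS}.

For $d\ge2$ the strong form is plainly false, as $\{0,1\}^2$ has the spectrum
\[
\{(0,0),\ (0,\tfrac12),\ (\tfrac12,\theta),\ (\tfrac12,\theta+\tfrac12)\}
\]
for every $\theta$. Here, however, one is free to take $\theta$ rational. The spectral sets which disprove Fuglede's conjecture in \cite{tao,mat,KM2,zhang} also have rational spectra, since they are lifted from finite groups. To our knowledge Problem \ref{prob} has been open for every $d\ge2$.

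We show that the answer is negative in all these dimensions.

\begin{theorem}\label{thm:main}
Let $d\ge2$. There is a finite set $F\subset\Z^d$ which has a spectrum, has no rational spectrum, and does not tile $\Z^d$ by translations. The set $F+[0,1)^d$ has the same three properties in $\R^d$.
\end{theorem}

Together with \cite{FS}, this shows that Problem \ref{prob} has a positive answer exactly when $d=1$. Spectral non-tiles in the plane were first found by Zhang \cite{zhang}. What is new in Theorem \ref{thm:main} is the absence of a rational spectrum.

The proof rests on the idea of Tao \cite{tao}: read a Hadamard matrix as a spectral set in a group dictated by its entries, and carry an arithmetic obstruction from that group to $\Z^d$ by truncating the periodic lift. Tao's matrices consist of roots of unity. We use a matrix of order $8$ whose entries involve a unimodular number $\kappa$ with $\kappa+\bar\kappa=(6\sqrt5-2)/11$, which is not a root of unity. It was found by specializing the quaternion design that underlies Williamson's construction \cite{williamson}.

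Hadamard matrices with such entries are classical \cite{bjorck}. The difficulty is to fit one into a group $\Z\times\Z_N$, and then to exclude all the rational spectra that the resulting set may have. For the latter we build several sets whose common spectra are all irrational, and stack them in layers. Layering is due to Kolountzakis and Matolcsi \cite{KM1} and Farkas, Matolcsi and M\'ora \cite{FMM}, and was used in rank two by Zhang \cite{zhang}. Finally, truncation preserves equations only approximately, whereas rationality is an exact condition. We bridge this gap with Mann's theorem \cite{mann} on sums of roots of unity.

The example in $\Z\times\Z_N$ is explicit, though very large, and we do not compute the length of the truncation. We also leave open whether a spectral set that does tile $\Z^d$ must have a rational spectrum.

\section{The matrix model: an irrational spectrum with eight points}

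We start in $G_0:=\Z\times\Z_4\times\Z_3\times\Z_5$. A character of $G_0$ is a quadruple $(z,\alpha,x,y)$ with $|z|=1$, $\alpha\in\Z_4$, $x\in\Z_3$, $y\in\Z_5$. Its value at $(v,a,b,c)$ is $z^v e(\frac{\alpha a}4+\frac{xb}3+\frac{yc}5)$. The coordinate $z$ is multiplicative, so in a difference of two characters it is a quotient. Let
\[
S:=\{(0,-1,-1),(1,-1,1),(2,1,1),(3,1,-1)\},\quad
A_0:=(\{0\}\times S)\cup(\{1\}\times(-S)).
\]
Then $\hat A_0=\sigma+z\bar\sigma$, where $\sigma:=\hat S(\alpha,x,y)$. With $X:=2\pi x/3$ and $Y:=2\pi y/5$, expanding the four terms gives
\[
\sigma=\begin{cases}
4\cos X\cos Y,&\alpha=0,\\
-2(1+i)\cos X\cos Y\,(\tan Y+i\tan X),&\alpha=1,\\
-4\sin X\sin Y,&\alpha=2.
\end{cases}
\]
For $x\ne0$ and $y\neq0$ put
\[
\kappa(x,y):=\frac{\tan Y+i\tan X}{\tan Y-i\tan X}.
\]
Since $\tan^2X=3$ and $\tan^2Y=5\pm2\sqrt5$, we have
\[
\kappa(x,y)+\overline{\kappa(x,y)}=2\,\frac{\tan^2Y-3}{\tan^2Y+3}=\frac{-2\pm6\sqrt5}{11}.
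\]
This has trace $-4/11$, so it is not an algebraic integer. Hence \emph{no $\kappa(x,y)$ is a root of unity}. We write $\kappa:=\kappa(1,1)$, so that $\kappa(-1,-1)=\kappa$ and $\kappa(1,-1)=\kappa(-1,1)=\bar\kappa$.

Now $\hat A_0$ vanishes precisely when $\sigma=0$ or $z=-\sigma/\bar\sigma$. Its zeros are therefore as follows.
\begin{itemize}
\item[(Z0)] For $\alpha=0$: $z=-1$.
\item[(Z1)] For $\alpha=1$: any $z$ if $x=0$, $y=0$; \ $z=-i$ if $x=0$, $y\ne0$; \ $z=i$ if $x\ne0$, $y=0$; \ $z=-i\kappa(x,y)$ if $x\neq0$, $y\ne0$.
\item[(Z2)] For $\alpha=2$: any $z$ if $x=0$ or $y=0$; \ $z=-1$ otherwise.
\end{itemize}
The zeros with $\alpha=3$ are the negatives of those with $\alpha=1$.

\begin{theorem}\label{thm:matrix}
{\rm(i)} The eight characters
\begin{equation}\label{eq:eight}
((-1)^kz_\alpha,\ \alpha,\ k,\ y_\alpha+\eta_\alpha k),\qquad \alpha\in\{0,1,2,3\},\ k\in\{0,1\},
\end{equation}
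form a spectrum of $A_0$, where
\[
\begin{array}{c|cccc}
\alpha&0&1&2&3\\ \hline
z_\alpha&1&-i&\bar\kappa&-i\bar\kappa\\
y_\alpha&0&1&1&0\\
\eta_\alpha&1&-1&-1&1
\end{array}
\]
{\rm(ii)} There do not exist six characters of finite order, two for each of $\alpha=0,1,2$, which are pairwise orthogonal on $A_0$ and such that any two with the same $\alpha$ differ both in $x$ and in $y$.
\end{theorem}

\begin{proof}
(i) Two of the characters with the same $\alpha$ are orthogonal by (Z0). The positions $(x,y)$ are $(0,0),(1,1)$ for $\alpha=0,3$, and $(0,1),(1,0)$ for $\alpha=1,2$. So two characters whose $\alpha$'s differ by $2$ agree in $x$ or in $y$, and (Z2) applies.

It remains to subtract the characters at $\alpha$ from those at $\alpha+1$. For $\alpha=0$ and $\alpha=2$, the four differences have $(x,y,z)=(0,\pm1,-i)$ or $(\pm1,0,i)$. For $\alpha=1$, two have $x=0$, $y=0$, and the other two have $(x,y)=\pm(1,-1)$ and $z=-i\bar\kappa$. For $\alpha=3$, two have $x=0$, $y=0$, and the other two have $(x,y)=\pm(1,1)$ and $z=-i\kappa$. All of these are listed in (Z1).

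(ii) Suppose that such characters exist. By (Z1) and the finiteness of the orders, two of them with consecutive values of $\alpha$ agree in $x$ or in $y$. Let the two with $\alpha=0$ have positions $(x',y')$ and $(x'',y'')$. Then those with $\alpha=1$ must have positions $(x',y'')$ and $(x'',y')$, and those with $\alpha=2$ must again have positions $(x',y')$ and $(x'',y'')$. Consider the four characters
\[
(\zeta_0,0,x',y'),\quad(\zeta_0',0,x'',y''),\quad(\zeta_1,1,x',y''),\quad(\zeta_2,2,x',y')
\]
among the six. By (Z1) we have $\zeta_1=-i\zeta_0$ and $\zeta_2=-i\zeta_1$, so $\zeta_2=-\zeta_0$. By (Z0) and (Z2) we have $\zeta_0'=-\zeta_0$ and $\zeta_2=-\zeta_0'$, so $\zeta_2=\zeta_0$. This is a contradiction.
\end{proof}

The set $A_0$ does have rational spectra, for instance $\{(\pm1,\alpha,0,0):\alpha\in\Z_4\}$. Our next task is to force the variation in $x$ and $y$ that part (ii) requires.

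\section{The rank one model: failure of rationality in $\Z\times\Z_N$}

Let $G:=\Z\times\Z_{16}\times\Z_9\times\Z_{25}$. We write its characters as $\xi=(\beta,r,s,u)$ with $\beta\in\R/\Z$, $r\in\Z_{16}$, $s\in\Z_9$, $u\in\Z_{25}$, and
\[
\xi\cdot(v,a,b,c):=v\beta+\frac{ar}{16}+\frac{bs}9+\frac{cu}{25}.
\]

\begin{theorem}\label{thm:six}
There are sets $A_1,\dots,A_6\subset G$, each with $240$ elements, such that
\begin{itemize}
\item[(i)] they have a common spectrum;
\item[(ii)] they have no common rational spectrum;
\item[(iii)] no function $f:G\to\Z$ satisfies $1_{A_j}*f\equiv1$ for $j=2,3,4$.
\end{itemize}
\end{theorem}

The common spectrum will consist of thirty copies of \eqref{eq:eight}, arranged according to a small combinatorial design. A \emph{domino} is an ordered pair of points $(t,w)$ of $\Z_4^2$ whose difference is $(0,2)$ or $(2,0)$. We give its first point the index $k=0$ and its second point the index $k=1$. The two points have values of $t$ of the same parity, and values of $w-t$ which differ by $2$. A \emph{transversal} is a family of four points of $\Z_4^2$ with distinct values of $t$ and distinct values of $w$.

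\begin{lemma}\label{lem:domino}
One can put two dominoes in each cell of a $3\times5$ array, and give each of these thirty dominoes labels $m\in\Z_3$ and $n\in\Z_5$, so that the following hold.
\begin{itemize}
\item[(a)] In each cell, the two first points have the same value of $w-t$, and values of $t$ of opposite parity.
\item[(b)] In each column, the points with any given value of $m+k\in\Z_3$ form a transversal.
\item[(c)] In each row, the points with any given value of $n+k\in\Z_5$ form a transversal.
\end{itemize}
\end{lemma}

\begin{proof}
We abbreviate the domino $((0,1),(0,3))$ to $01|03$, and so on. Define
\[
\begin{array}{lll}
O_1:=\{01|03,\ 10|12\},&O_2:=\{20|00,\ 31|33\},&O_3:=\{21|23,\ 12|32\},\\
O_1^*:=\{21|23,\ 30|32\},&O_2^*:=\{22|02,\ 11|13\},&O_3^*:=\{01|03,\ 10|30\}.
\end{array}
\]
Write $O\to O'$ if the second points of $O$ and the first points of $O'$ together form a transversal. By inspection,
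\begin{equation}\label{eq:arrows}
O_1\to O_2\to O_3\to O_1,\qquad O_3^*\to O_2^*\to O_1^*\to O_3^*,\qquad O_l\to O_l^*\to O_l
\end{equation}
for $l=1,2,3$. Now regroup the dominoes as
\[
\begin{array}{lll}
K_1:=\{01|03,\ 12|32\},&K_2:=O_2,&K_3:=\{21|23,\ 10|12\},\\
K_1^*:=\{21|23,\ 10|30\},&K_2^*:=O_2^*,&K_3^*:=\{01|03,\ 30|32\}.
\end{array}
\]
Each of these six sets satisfies (a). We fill the array as follows:
\[
\begin{array}{ccccc}
K_1&K_2&K_3&K_1&K_1^*\\
K_2&K_3&K_1&K_2&K_2^*\\
K_3&K_1&K_2&K_3&K_3^*
\end{array}
\]
All unions below are unions of multisets. The dominoes in a column form either $O_1\cup O_2\cup O_3$ or $O_1^*\cup O_2^*\cup O_3^*$. By \eqref{eq:arrows} they split into three pairs which form a cycle of arrows. Label these pairs $m=0,1,2$ in the order of the cycle. This gives (b).

We have $K_l\cup K_l^*=O_{4-l}\cup O_{4-l}^*$ for each $l$. So the dominoes in a row form $O_1\cup O_2\cup O_3\cup O_l\cup O_l^*$ for some $l$. Inserting $O_l\to O_l^*\to O_l$ into the first cycle of \eqref{eq:arrows} gives a cycle of length five. Label its pairs $n=0,\dots,4$ in order. This gives (c).
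\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:six}]
Let $H_4,H_8,H_3,H_5$ be the subgroups of $G$ generated by $(0,4,0,0)$, $(0,2,0,0)$, $(0,0,3,0)$, $(0,0,0,5)$ respectively. The subscripts are their orders. Their Fourier transforms are non-zero exactly when $4\mid r$, $8\mid r$, $3\mid s$, $5\mid u$ respectively. For $h\in G$ let $P_q(h):=\{0,h,\dots,(q-1)h\}$. For the progressions used below, which have $q$ distinct terms, the Fourier transform vanishes exactly when $\xi\cdot h$ is a non-zero element of $\frac1q\Z/\Z$.

We copy $A_0$ into $G$ by setting
\[
\tilde A:=\{(0,4a,b,c),\ (225,-4a,-b,-c):(a,b,c)\in S\},
\]
where $b,c=\pm1$ are read as integers. Then
\begin{equation}\label{eq:copy}
\hat{\tilde A}(\beta,r,3x,5y)=\hat A_0(e(225\beta),\ r\bmod4,\ x,\ y).
\end{equation}
The six sets are
\begin{align*}
A_1&:=\tilde A+P_2(0,2,0,0)+H_3+H_5,\\
A_2&:=P_2(1,0,0,0)+H_8+H_3+H_5,\\
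A_3,A_4&:=P_{12}(v,1,1,0)+H_4+H_5\qquad(v=100,\ 325),\\
A_5,A_6&:=P_{20}(v,1,0,1)+H_4+H_3\qquad(v=576,\ 801).
\end{align*}
The first two coordinates show that all these sums are direct. So each set has $240$ elements, and its Fourier transform is the product of those of its summands. The residues of $v=100,325,576,801$ modulo $(4,9,25)$ are
\begin{equation}\label{eq:res}
(0,1,0),\qquad(1,1,0),\qquad(0,0,1),\qquad(1,0,1).
\end{equation}

We first record a property of the last four sets. For $\xi=(\frac12,8\ell,3x,5y)$, with $\ell\in\Z_2$, $x\in\Z_3$, $y\in\Z_5$, we have
\begin{equation}\label{eq:force}
\hat A_3(\xi)=\hat A_4(\xi)=0\ \Rightarrow\ x\ne0,\qquad
\hat A_5(\xi)=\hat A_6(\xi)=0\ \Rightarrow\ y\ne0.
\end{equation}
Indeed, the subgroup factors do not vanish at $\xi$, so the progression factors must. In each pair of sets choose the one with $v\equiv\ell\pmod 2$. Then $\xi\cdot(v,1,1,0)=x/3$ for the first pair and $\xi\cdot(v,1,0,1)=y/5$ for the second. This proves \eqref{eq:force}.

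\smallskip
\emph{Proof of} (i). Take the array of Lemma \ref{lem:domino}, with rows $\mu\in\{0,1,2\}$ and columns $\nu\in\{0,\dots,4\}$. Choose real numbers $\theta_\alpha$ with $e(225\theta_\alpha)=z_\alpha$. Given a cell $(\mu,\nu)$, a domino in it with labels $m,n$, a point $(t,w)$ of this domino with index $k$, and $\alpha\in\{0,1,2,3\}$, define a character by
\begin{gather*}
\beta:=\theta_\alpha+\frac{w-t}4+\frac m3-\frac\mu9+\frac{\eta_\alpha n}5-\frac\nu{25},\\
r:=\alpha+4t,\qquad s:=\mu+3k,\qquad u:=\nu+5(y_\alpha+\eta_\alpha k).
\end{gather*}
There are $15\cdot2\cdot2\cdot4=240$ choices. We check that the characters from any two different choices are orthogonal on each $A_j$. In particular they are distinct.

Consider $A_1$. If the cells differ, then $\hat H_3\hat H_5$ vanishes at the difference. Suppose that the cells agree. If the pairs $(\alpha,k)$ also agree, then the dominoes differ. By (a) the values of $r$ then differ by $4$ modulo $8$, and the factor $P_2(0,2,0,0)$ vanishes. If the pairs $(\alpha,k)$ differ, note that (a) gives $e(225\beta)=C(-1)^kz_\alpha$, where $C$ depends only on the cell. So $\hat{\tilde A}$ vanishes at the difference, by \eqref{eq:copy} and Theorem \ref{thm:matrix}(i).

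Consider $A_2$. The subgroup factors vanish unless the cell, $\alpha$ and the parity of $t$ all agree. In that case the two choices are the two points of one domino, by (a). The values of $\beta$ then differ by $\frac12$, and the factor $P_2(1,0,0,0)$ vanishes.

Consider $A_3$ and $A_4$. The subgroup factors vanish unless $\alpha$ and $\nu$ agree. By \eqref{eq:res},
\[
\xi\cdot(v,1,1,0)=v\theta_\alpha+\frac\alpha{16}+\frac\tau4+\frac{m+k}3,
\]
where $\tau=t$ for $v=100$ and $\tau=w$ for $v=325$. By (b), the twelve points of a column give distinct pairs $(\tau,m+k)\in\Z_4\times\Z_3$. So the two values differ by a non-zero element of $\frac1{12}\Z/\Z$, and the progression factor vanishes.

Finally consider $A_5$ and $A_6$. We may assume that $\alpha$ and $\mu$ agree. Now
\[
\xi\cdot(v,1,0,1)=v\theta_\alpha+\frac\alpha{16}+\frac{y_\alpha}5+\frac\tau4+\frac{\eta_\alpha(n+k)}5,
\]
where $\tau=t$ for $v=576$ and $\tau=w$ for $v=801$. We conclude in the same way from (c).

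\smallskip
\emph{Proof of} (ii). Suppose that $\Lambda$ is a common rational spectrum. Sort its elements into $120$ classes according to $(r\bmod8,\ s\bmod3,\ u\bmod5)$. Two elements of one class are orthogonal on $A_2$, so their values of $\beta$ differ by $\frac12$. Hence each class has at most two elements, and since $\#\Lambda=240$ it has exactly two. Their difference has the form $(\frac12,8\ell,3x,5y)$, and \eqref{eq:force} gives $x\ne0$ and $y\ne0$.

Take the six elements of the classes $(0,0,0)$, $(1,0,0)$ and $(2,0,0)$. The last three factors of $\hat A_1$ do not vanish at their differences, so they are pairwise orthogonal on $\tilde A$. By \eqref{eq:copy}, their images under
\[
(\beta,r,3x,5y)\mapsto(e(225\beta),\ r\bmod 4,\ x,\ y)
\]
contradict Theorem \ref{thm:matrix}(ii).

\smallskip
\emph{Proof of} (iii). Suppose that $f$ exists. Put $H:=H_8+H_3+H_5$ and $\varphi:=2(1_H*f)-1$. This function takes odd integer values and is invariant under $H$. Since $1_{A_2}*f\equiv1$, it changes sign under translation by $(1,0,0,0)$. It is therefore a linear combination of the characters $(\frac12,8\ell,3x,5y)$.

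For $j=3,4$ we have $1_{A_j}*\varphi=2\cdot120-240=0$. By \eqref{eq:force}, only characters with $x\ne0$ occur in $\varphi$. Hence
\[
\varphi(0,0,0,0)+\varphi(0,0,1,0)+\varphi(0,0,2,0)=0,
\]
which is impossible for three odd integers.
\end{proof}

We now merge the six sets into one.

\begin{theorem}\label{thm:rankone}
For some $N$ there is a finite set $B\subset\Z\times\Z_N$ which has a spectrum, has no rational spectrum, and does not tile $\Z\times\Z_N$.
\end{theorem}

\begin{proof}
Translate $A_1$ so that it contains $0$, as the other five sets already do. This does not affect the conclusions of Theorem \ref{thm:six}. Let $L:=300$ and $p:=1+L+\dots+L^5$. Since $p\equiv1\pmod{30}$, the group $G\times\Z_p$ is isomorphic to $\Z\times\Z_N$ with $N:=3600p$. Choose a map $\rho:\Z_p\to\{1,\dots,6\}$ which takes the value $j$ exactly $L^{j-1}$ times, and set
\[
B:=\bigcup_{k\in\Z_p}A_{\rho(k)}\times\{k\}.
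\]

If $\Lambda$ is a common spectrum of the $A_j$, then $\Lambda\times\Z_p$ is a spectrum of $B$. Indeed, at a difference $(\xi,l)$ with $\xi\ne0$ the sum over each layer vanishes, and for $l\ne0$ we have $\hat B(0,l)=240\sum_ke(kl/p)=0$.

Suppose that $B$ has a rational spectrum. It has $240p$ elements, so some $240$ of them share their last coordinate. The difference $(\xi,0)$ of two of these satisfies
\[
\sum_{j=1}^6L^{j-1}\hat A_j(\xi)=0.
\]
Each $\hat A_j(\xi)$ is a sum of $240$ roots of unity. If $j$ were the least index with $\hat A_j(\xi)\ne0$, then $\hat A_j(\xi)/L$ would be a non-zero algebraic integer whose conjugates all have modulus at most $240/300$. This is impossible. So all six terms vanish, and our $240$ elements give a common rational spectrum of the $A_j$. This contradicts Theorem \ref{thm:six}(ii).

Suppose finally that the translates of $B$ by a set $T$ tile $G\times\Z_p$. Let $f(g)$ be the number of $k$ with $(g,k)\in T$. Since $B$ contains $\{0\}\times\Z_p$, we have $f\le1$. Counting the points of $\{g\}\times\Z_p$ gives
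\[
\sum_{j=1}^6L^{j-1}(1_{A_j}*f)(g)=p=\sum_{j=1}^6L^{j-1}.
\]
The numbers $(1_{A_j}*f)(g)$ are integers between $0$ and $240<L$. By uniqueness of expansions in base $L$, they all equal $1$. This contradicts Theorem \ref{thm:six}(iii).
\end{proof}

\section{The discrete model: failure of rationality in $\Z^2$}

We pass to $\Z^2$ by truncating the periodic lift of $B$, as in \cite{tao}. We need the following theorem of Mann \cite{mann}: if $\zeta_1,\dots,\zeta_q$ are roots of unity with sum zero, and no non-empty proper subsum is zero, then the order of each $\zeta_j/\zeta_{j'}$ divides the product of the primes up to $q$.

\begin{theorem}\label{thm:discrete}
Regard the set $B$ of Theorem \ref{thm:rankone} as a subset of $\Z\times\{0,\dots,N-1\}$, and let
\[
F_M:=B+\{(0,kN):0\le k<M\}\subset\Z^2.
\]
For all sufficiently large $M$, the set $F_M$ has a spectrum, has no rational spectrum, and does not tile $\Z^2$.
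\end{theorem}

\begin{proof}
Write the characters of $\Z^2$ as $\xi=(\beta,\omega)\in\R^2/\Z^2$. Those with $N\omega=0$ are the characters of $\Z\times\Z_N$. Put $q:=\#B$. We have
\begin{equation}\label{eq:factor}
\hat F_M(\beta,\omega)=\hat B(\beta,\omega)\sum_{k=0}^{M-1}e(kN\omega).
\end{equation}

If $\Lambda$ is a spectrum of $B$ in $\Z\times\Z_N$, then $\Lambda+\{(0,\frac l{MN}):0\le l<M\}$ is a spectrum of $F_M$. It has $qM$ elements. At the difference of two of them, the geometric sum in \eqref{eq:factor} vanishes if the values of $l$ differ, and $\hat B$ vanishes otherwise.

Next suppose that $F_M$ has a rational spectrum for infinitely many $M$. We begin with a pigeonhole step in the manner of \cite{KM1}. For such an $M$, cut $\R/\Z$ into $M$ half-open arcs of length $1/M$. For some $q$ elements of the spectrum, the numbers $N\omega$ lie in the same arc. The geometric sum in \eqref{eq:factor} does not vanish at their differences. After translating one of them to the origin, we obtain rational characters $\xi_j=(\beta_j,\omega_j)$, $1\le j\le q$, such that each $N\omega_j$ is within $1/M$ of $0$ in $\R/\Z$, and
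\begin{equation}\label{eq:orth}
\hat B(\xi_j-\xi_{j'})=0\qquad(j\ne j').
\end{equation}

Each equation in \eqref{eq:orth} is a vanishing sum of $q$ roots of unity indexed by $B$. Split it into minimal vanishing subsums. Let $P$ be the product of the primes up to $q$. By Mann's theorem, whenever $b,b'\in B$ index terms of the same subsum, we have
\begin{equation}\label{eq:linear}
(\xi_j-\xi_{j'})\cdot(b-b')\equiv c_{j,j',b,b'}\pmod1
\end{equation}
for some $c_{j,j',b,b'}\in\frac1P\Z/\Z$. Regard \eqref{eq:linear} as a system of congruences in the unknowns $\xi_1,\dots,\xi_q$. Every solution of it, rational or not, satisfies \eqref{eq:orth}, because each subsum is a scalar multiple of the original one.

Only finitely many systems can arise in this way, so one of them arises for infinitely many $M$. By compactness of the torus, this system has a solution which also satisfies $N\omega_j\equiv0\pmod1$ for all $j$. A solvable finite system of linear congruences modulo $1$, with integer coefficients and rational right-hand sides, has a rational solution. (Lift it to a system of linear equations over $\Q$.) We thus obtain $q$ characters of $\Z\times\Z_N$ of finite order which satisfy \eqref{eq:orth}. They form a rational spectrum of $B$, contrary to Theorem \ref{thm:rankone}.

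It remains to rule out tilings, which we do by Tao's density argument. Since $B$ does not tile $\Z\times\Z_N$, compactness gives an integer $R$ such that no family of translates of $B$ covers each point of $[-R,R]\times\Z_N$ exactly once. Let $W$ be the set of lattice points in $[-R,R]\times[0,N)$. Suppose that the translates of $F_M$ by a set $T$ tile $\Z^2$. Then $T$ has density $1/(qM)$.

Call $x\in\Z^2$ \emph{bad} if, for some $t\in T$, the box $x+W$ meets $t+F_M$ but is not contained in the strip $t+(\Z\times[0,MN))$. Such a box crosses the top or the bottom edge of the strip, at a bounded horizontal distance from $t$. So each $t$ accounts for at most $C$ bad points, where $C$ does not depend on $M$. The bad points therefore have upper density at most $C/(qM)$, and for large $M$ some $x$ is not bad.

Every tile $t+F_M$ which meets $x+W$ then agrees on $x+W$ with the periodic set $t+B+(\{0\}\times N\Z)$. Translate by $-x$ and reduce the second coordinate modulo $N$. These tiles become translates of $B$ which cover each point of $[-R,R]\times\Z_N$ exactly once. This contradicts the choice of $R$.
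\end{proof}

\section{The continuous model: failure of rationality in $\R^d$}

We now finish the proof of Theorem \ref{thm:main}. Fix a large $M$, and let $F:=F_M\times\{0\}^{d-2}\subset\Z^d$. A set of characters is a spectrum of $F$ exactly when projection to the first two coordinates maps it bijectively onto a spectrum of $F_M$. A tiling of $\Z^d$ by $F$ restricts to a tiling of $\Z^2\times\{0\}^{d-2}$. So $F$ has the three required properties, by Theorem \ref{thm:discrete}.

Let $\Omega:=F+[0,1)^d$. If $\Lambda$ is a spectrum of $F$, then $\Lambda+\Z^d$ is a spectrum of $\Omega$; see \cite{tao} or \cite[Theorem 4.2]{KM1}. The set $\Omega$ does not tile $\R^d$, since a tiling would induce a tiling by translates of $F$ on almost every coset of $\Z^d$.

Suppose that $\Omega$ has a spectrum in $\Q^d$. Every spectrum of a bounded set has density equal to the measure of that set \cite{landau}, which here is $\#F$. So some cube $n+[0,1)^d$, $n\in\Z^d$, contains at least $\#F$ points of the spectrum. Their differences lie in $(-1,1)^d$, where the Fourier transform of the unit cube has no zeros. Hence $\hat F$ vanishes at the non-zero differences, and these points give a rational spectrum of $F$. This contradiction completes the proof.

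\end{document}
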